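\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cH}{\mathcal H}
\newcommand{\diag}{\operatorname{diag}}


\begin{document}

\title{The isotropic interior transmission eigenvalue problem without Dirichlet-to-Neumann maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We give a short proof of the theorems of Lakshtanov and Vainberg on isotropic interior transmission eigenvalues: discreteness, localization, and a Weyl type lower bound for the number of positive eigenvalues. All their cases are covered, including an obstacle, a complex index of refraction, and a contrast that vanishes to first order at the boundary. The problem is written as a linear Fredholm pencil, and the lower bound follows from the min-max principle. Localization follows from the fact that the difference of the two fields solves a Dirichlet problem of order four or six. No pseudo-differential or meromorphic operators are used.
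\end{abstract}

\textbf{Key words:}
interior transmission eigenvalue, Fredholm pencil, Hardy inequality, min-max principle, counting function.

\section{Introduction.}

Let $\cO\subset\mathbb R^d$, $d\ge2$, be a bounded domain, let $\cV\subset\cO$ be a compact obstacle, possibly empty, and put $D=\cO\setminus\cV$. Both boundaries are of class $C^\infty$, $\nu$ is the exterior normal to $\partial\cO$, and $n\in C^\infty(\overline\cO)$ is a complex function without zeros. A number $\lambda\in\mathbb C$ is an \textit{interior transmission eigenvalue} (ITE) if some nonzero pair $(u,v)\in H^2(\cO)\times H^2(D)$ satisfies
\begin{equation}\label{eqs}
\Delta u+\lambda u=0~\text{ in }\cO,\qquad
\Delta v+\lambda nv=0~\text{ in }D,\qquad
v=0~\text{ on }\partial\cV,
\end{equation}
\begin{equation}\label{bc}
u-v=\partial_\nu(u-v)=0\quad\text{on }\partial\cO .
\end{equation}
Its multiplicity is the dimension of the space of solutions.

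For a contrast $n-1$ of one sign, discreteness goes back to \cite{CKP}, and the existence of infinitely many positive ITEs to \cite{CGH}. Sylvester \cite{Sy} obtained discreteness from a coercivity condition on the contrast near the boundary. Kirsch \cite{K} gave a more elementary proof, and real contrasts that degenerate at the boundary are among the cases treated in \cite{NN}. A lower bound on the counting function for positive, possibly degenerate, contrasts was found in \cite{SS}.

The theorems proved below are due to Lakshtanov and Vainberg \cite{LV}. Their proof computes several terms of the full symbols of two Dirichlet-to-Neumann maps, both with and without a large parameter, and then follows the eigenvalues of the difference through the poles of these maps. Later work went further in several directions. For a contrast that does not vanish at the boundary, the sign condition in Theorem \ref{t2} is relaxed in \cite{LV2}, with a weaker remainder. For positive $n$ and no obstacle, Vodev \cite{V1},\cite{V2} found much larger eigenvalue-free regions by constructing parametrices. Recent existence results for rough coefficients are surveyed in \cite{CV}. We know of no proof of the complete theorems of \cite{LV} that avoids the pseudo-differential analysis of Dirichlet-to-Neumann maps, and our purpose is to give one.

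As in \cite{LV}, we assume throughout that either
\begin{equation}\label{c0}
n\neq1\quad\text{at each point of }\partial\cO,
\end{equation}
or
\begin{equation}\label{c1}
n=1\quad\text{and}\quad\partial_\nu n\neq0\quad\text{at each point of }\partial\cO .
\end{equation}
Put $k=0$ in the first case and $k=1$ in the second. Fix $\rho\in C^\infty(\overline\cO)$ that is positive in $\cO$ and equals the distance to $\partial\cO$ near $\partial\cO$. Both conditions then take the form
\[
m:=n-1=\rho^ka,\qquad a\in C^\infty(\overline\cO),\qquad a\neq0~\text{ on }\partial\cO .
\]
A closed sector $\Lambda\subset\mathbb C$ with vertex at the origin (a ray is allowed) will be called \textit{admissible} if it does not meet the set
\[
\mathcal N=\{1\}\cup\{1/n(x):x\in\overline\cO\}.
\]

Let us describe the approach. The natural form of the problem is
\begin{equation}\label{nat}
\int_\cO(\nabla u\cdot\nabla\overline{u'}-\lambda u\overline{u'})\,dx
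-\int_D(\nabla v\cdot\nabla\overline{v'}-\lambda nv\overline{v'})\,dx
\end{equation}
on pairs of $H^1$-functions that agree on $\partial\cO$, with the second one vanishing on $\partial\cV$. If $h$ is the harmonic extension of the common boundary value, the Dirichlet integrals of $h$ cancel in (\ref{nat}), and $\lambda\int m|h|^2$ takes their place. We therefore measure $h$ in a weighted $L^2$-norm.

Let $\cH$ be the closure in $L^2(\cO,\rho^kdx)$ of the harmonic functions of class $C^\infty(\overline\cO)$, and let
\[
X=\cH\oplus H^1_0(\cO)\oplus H^1_0(D).
\]
The last two spaces carry the Dirichlet inner product, and functions on $D$ are extended by zero to $\cV$ when necessary. Fix a real $\zeta\in C_0^\infty(\cO)$ equal to one near $\cV$, with $\zeta=0$ if $\cV=\emptyset$. To each $\Phi=(h,p,q)\in X$ we assign
\begin{equation}\label{uv}
\tilde q=q-\zeta h\in H_0^1(\cO),\qquad u=h+p,\qquad v=h+\tilde q .
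\end{equation}
Thus $v=0$ on $\cV$. Primes will denote the same objects for $\Phi'\in X$. Define
\begin{equation}\label{Q}
Q_\lambda(\Phi,\Phi')=\int_\cO\Big[\nabla p\cdot\nabla\overline{p'}-\nabla\tilde q\cdot\nabla\overline{\tilde q'}
+\lambda\big(nv\overline{v'}-u\overline{u'}\big)\Big]dx .
\end{equation}
This coincides with (\ref{nat}) when $h,h'\in H^1(\cO)$, since harmonic functions are orthogonal to $H^1_0(\cO)$ in the Dirichlet inner product. Let $T$ be the operator in $\cH$ defined by $(Th,h')_\cH=\int_\cO mh\overline{h'}\,dx$. We call a self-adjoint operator \textit{positive definite} if it is bounded below by a positive constant. There are two main lemmas.

\begin{lemma}\label{l1}
1) $Q_\lambda(\Phi,\Phi')=(A(\lambda)\Phi,\Phi')_X$, where
\begin{equation}\label{A}
A(\lambda)=\diag(\lambda T,I,-I)+K_0+\lambda K_1 ,
\end{equation}
the operators $K_0,K_1$ are compact, and $K_0=0$ if $\cV=\emptyset$.

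2) $T$ is a Fredholm operator of index zero. If $n$ is real and $a$ has a constant sign $\sigma$ on $\partial\cO$, then $\sigma T$ is the sum of a positive definite operator and a compact one.

3) For $\lambda\ne0$, the map $\Phi\mapsto(u,v)$ is a bijection of $\ker A(\lambda)$ onto the space of $H^2$-solutions of (\ref{eqs}),(\ref{bc}).
\end{lemma}

\begin{lemma}\label{l2}
The ITEs that lie in an admissible sector form a bounded set.
\end{lemma}

These lemmas yield both main theorems of \cite{LV}.

\begin{theorem}\label{t1}
Let (\ref{c0}) or (\ref{c1}) hold, and suppose that an admissible sector exists. Then all nonzero ITEs have finite multiplicity, and the following holds.

1) If $\cV=\emptyset$, the ITEs have no finite accumulation point, and every admissible sector contains only finitely many of them.

2) If $\cV\ne\emptyset$, the ITEs can accumulate only at zero and infinity, and every admissible sector contains only finitely many of them with $|\lambda|>1$.
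\end{theorem}

\noindent\textbf{Remark.} If $n>0$ in $\overline\cO$, every closed sector that does not contain the positive semi-axis is admissible. In \cite{LV} the resulting corollary is worded for $n$ real at the boundary, which alone is not enough. For $n\equiv-1$ in the unit ball of $\mathbb R^3$, radial solutions show that $-t^2$ is an ITE whenever $\tan t=\tanh t$.

\medskip
Fix any $\alpha>0$, and let $N_T(\lambda)$ be the number of ITEs in $(\alpha,\lambda]$, counted with multiplicity. Let $\omega_d$ be the volume of the unit ball in $\mathbb R^d$.

\begin{theorem}\label{t2}
Let $n>0$ in $\overline\cO$, let (\ref{c0}) or (\ref{c1}) hold, and let $n-1$ have a constant sign $\sigma$ at the points of $\cO$ close to $\partial\cO$. If
\[
\gamma:=\sigma\Big(\operatorname{Vol}(\cO)-\int_Dn^{d/2}dx\Big)>0,
\]
then there are infinitely many positive ITEs, and
\[
N_T(\lambda)\ge\frac{\omega_d}{(2\pi)^d}\gamma\lambda^{d/2}+O(\lambda^{(d-1)/2}),\qquad\lambda\to\infty .
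\]
\end{theorem}

Several ingredients are borrowed. Coercivity modulo compact terms on solutions of a homogeneous equation underlies \cite{Sy},\cite{K}. Distance weights and Hardy's inequality were used for this problem in \cite{SS},\cite{NN}. The operator $T$ is a Toeplitz operator on a harmonic Bergman space, and Fredholm criteria for such operators are known, see \cite{CLN}; we prove the one we need. Finding ITEs as zeros of min-max values comes from \cite{PS},\cite{CGH}, and the comparison with two Dirichlet counting functions from \cite{LV0},\cite{LV}. A fourth order equation for $u-v$ goes back to \cite{RS} and was treated as an elliptic problem with a parameter in \cite{HKOP}. What we have not seen elsewhere is the use of the pencil (\ref{A}) for counting, and the sixth order Dirichlet problem in the case (\ref{c1}).

Section 2 derives the theorems from the lemmas. Section 3 states the standard facts we use and reduces (\ref{eqs}),(\ref{bc}) to a Dirichlet problem. The lemmas are proved in Section 4, with one regularity statement left to the Attachment.

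\section{Proofs of the main theorems.}

\textbf{Proof of Theorem \ref{t1}.} By Lemma \ref{l1}, $A(\lambda)$ is Fredholm of index zero for $\lambda\ne0$, and it fails to be invertible exactly at the ITEs. In particular, the multiplicities are finite. By Lemma \ref{l2}, $A(\lambda)$ is invertible for some $\lambda\neq0$. The analytic Fredholm theorem states that an analytic family of Fredholm operators on a connected open set, invertible at one point, is invertible outside a discrete subset. Hence the ITEs do not accumulate in $\mathbb C\setminus\{0\}$. If $\cV=\emptyset$, the same theorem applies in the whole plane to
\[
\diag(\lambda^{-1}I,I,I)\,A(\lambda)=\diag(T,I,-I)+\diag(I,\lambda I,\lambda I)\,K_1 ,
\]
so they do not accumulate at zero either. The statements about sectors now follow from Lemma \ref{l2}. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{t2}.} Let $N(\lambda)$ and $N_n(\lambda)$ be the numbers of Dirichlet eigenvalues not exceeding $\lambda$ for $-\Delta$ in $\cO$ and for $-n^{-1}\Delta$ in $D$, respectively. The Weyl formula \cite[Th.~1.2.1]{SV} states that
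\[
N_n(\lambda)=\frac{\omega_d}{(2\pi)^d}\lambda^{d/2}\int_Dn^{d/2}dx+O(\lambda^{(d-1)/2}),
\]
and likewise for $N$, with $n,D$ replaced by $1,\cO$. Since the multiplicities are finite, it suffices to prove the following inequality.

\begin{theorem}\label{t3}
For $n$ and $\sigma$ as in Theorem \ref{t2}, there is a constant $c=c(\alpha)$ such that
\[
N_T(\tau)\ge\sigma\big(N(\tau)-N_n(\tau)\big)-c,\qquad\tau>\alpha .
\]
\end{theorem}

\noindent\textbf{Proof.} The form $Q_\lambda$ is Hermitian for real $\lambda$. The summands $H^1_0(\cO)$ and $H^1_0(D)$ of $X$ are $Q_\lambda$-orthogonal, and the quadratic form on them equals
\begin{equation}\label{blocks}
\int_\cO(|\nabla p|^2-\lambda|p|^2)\,dx\qquad\text{and}\qquad-\int_D(|\nabla q|^2-\lambda n|q|^2)\,dx .
\end{equation}
Call these summands $X_+,X_-$ if $\sigma=1$, and $X_-,X_+$ if $\sigma=-1$. By Lemma \ref{l1}, for $\lambda>0$ the form $\sigma Q_\lambda$ on $\cH\oplus X_+$ is positive definite up to a compact term. In particular, $\sigma Q_\alpha$ is positive definite on a subspace of finite codimension $c$ in $\cH\oplus X_+$.

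\textit{Step 1. Elimination of the negative part.} Fix $\tau>\alpha$. Let $F_\pm\subset X_\pm$ be spanned by the eigenfunctions of the corresponding Dirichlet problem with eigenvalues at most $\tau$. Then
\[
\dim F_+-\dim F_-=\sigma(N(\tau)-N_n(\tau)).
\]
Write $X=Y\oplus Z$, where $Y=\cH\oplus X_+\oplus F_-$ and $Z=X_-\ominus F_-$. By (\ref{blocks}), $-\sigma Q_\lambda$ is positive definite on $Z$ for all $\lambda\in[\alpha,\tau]$. So for these $\lambda$ we can write
\[
\sigma A(\lambda)=\begin{pmatrix}A_1&B\\B^*&-A_2\end{pmatrix}
\]
with $A_2$ positive definite, and form the Schur complement
\[
S(\lambda)=A_1+BA_2^{-1}B^*\ge A_1 .
\]
It is self-adjoint in $Y$ and norm continuous in $\lambda$, and $\dim\ker S(\lambda)=\dim\ker A(\lambda)$. Since $\dim F_-<\infty$, the operator $A_1$ is positive definite up to a compact term, and hence so is $S(\lambda)$. By the min-max principle, the numbers
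\[
\mu_j(\lambda)=\inf_{L\subset Y,\ \dim L=j}\ \ \max_{y\in L,\ \|y\|=1}(S(\lambda)y,y)
\]
are continuous in $\lambda$, and the number of $j$ with $\mu_j(\lambda)=0$ equals $\dim\ker S(\lambda)$.

\textit{Step 2. The endpoints.} If $y\in F_+$, then $B^*y=0$, so $(S(\tau)y,y)=\sigma Q_\tau(y,y)\le0$ by (\ref{blocks}). Thus
\[
\mu_j(\tau)\le0\quad\text{for }j\le\dim F_+ .
\]
On the other hand, $S(\alpha)\ge A_1(\alpha)$ is positive definite on a subspace of codimension $c+\dim F_-$ in $Y$. Thus
\[
\mu_j(\alpha)>0\quad\text{for }j>c+\dim F_- .
\]
Every $\mu_j$ with $c+\dim F_-<j\le\dim F_+$ therefore has a zero in $(\alpha,\tau]$. By part 3 of Lemma \ref{l1}, $N_T(\tau)\ge\dim F_+-\dim F_--c$. \qed

\section{Reduction to a Dirichlet problem.}

We use three standard facts, along with local regularity for second order elliptic equations. Sobolev indices are integers, and $H^{-j}=(H^j_0)'$.

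\medskip
\textit{(a) Hardy's inequality.} For $j\ge0$,
\begin{equation}\label{hardy}
\|f/\rho\|_{H^j(\cO)}\le C\|f\|_{H^{j+1}(\cO)},\qquad f\in H^{j+1}(\cO)\cap H^1_0(\cO).
\end{equation}
Indeed, in coordinates $(y,\rho)$ near the boundary, $f/\rho=\int_0^1(\partial_\rho f)(y,\theta\rho)\,d\theta$. Minkowski's inequality applies since $\int_0^1\theta^{-1/2}d\theta<\infty$.

\medskip
\textit{(b) The polyharmonic Dirichlet problem} \cite[Ch.~2]{GGS}. For $r\ge1$ and $j\ge0$, the operator
\[
\Delta^r:H^{r+j}(\cO)\cap H^r_0(\cO)\to H^{j-r}(\cO)
\]
is an isomorphism.

\medskip
\textit{(c) The Dirichlet problem with a parameter} \cite{Ag},\cite[\S4]{AV}. For $s\ge0$ and $|\lambda|\ge1$ put
\[
\|f\|_s=\sum_{j=0}^s|\lambda|^{(s-j)/2}\|f\|_{H^j}.
\]
Let $L=\sum_{|\beta|+2j\le2r}c_{\beta j}(x)\lambda^j\partial^\beta$ have smooth coefficients in the closure of a smooth bounded open set $G$, and let $\Lambda$ be a closed sector. Suppose that the principal symbol (the terms with $|\beta|+2j=2r$) does not vanish for $x\in\overline G$ and nonzero $(\xi,\lambda)\in\mathbb R^d\times\Lambda$. Suppose also that at $\partial G$, as a polynomial in the normal component of $\xi$, it has $r$ roots in each of the upper and lower half-planes (when the tangential component and $\lambda$ are not both zero). Then for each $s\ge2r$ there is $C$ such that
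\begin{equation}\label{agmon}
\|f\|_s\le C\|Lf\|_{s-2r},\qquad f\in H^s(G)\cap H^r_0(G),\quad\lambda\in\Lambda,\quad|\lambda|\ge C .
\end{equation}

Put $P=\Delta+\lambda$ and $P_n=\Delta+\lambda n$. If $\Lambda$ is admissible, (\ref{agmon}) applies to any product of these operators, in $\cO$ or in $D$. Indeed, for $b=1$ or $b=n(x)$, the symbol $\lambda b-|\xi|^2$ could vanish at a nonzero $(\xi,\lambda)$ only if $1/b\in\Lambda$. Being even in the normal component of $\xi$, it has one root in each half-plane.

\medskip
We now make the reduction. Let $\lambda\neq0$. Call $(u,v)$ a \textit{weak solution} if $u$ and $v$ are smooth away from $\partial\cO$ and satisfy (\ref{eqs}), $\rho^{k/2}v\in L^2(D)$, and $u-v$ belongs to $H^2(D)$ and satisfies (\ref{bc}). Every $H^2$-solution is a weak solution.

Fix $\chi\in C^\infty(\overline\cO)$ equal to one near $\partial\cO$, whose support meets neither $\cV$ nor the zeros of $a$. For a weak solution put
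\[
w=\lambda^{-1}\chi(u-v)\in H^2_0(\cO).
\]
Since $P(u-v)=\lambda mv$ in $D$,
\begin{equation}\label{Pw}
Pw=m\chi v+g,\qquad g=\lambda^{-1}[\Delta,\chi](u-v)\in C_0^\infty(D).
\end{equation}
Instead of dividing by $m$, we commute it with $P_n$. Since $P_nv=0$, we have $P_n(m\chi v)=R_0v$ and $P_n^2(m\chi v)=R_1v$, where
\[
R_0=[\Delta,m\chi],\qquad R_1=[P_n,R_0]=[\Delta,R_0]-2\lambda\nabla(m\chi)\cdot\nabla n .
\]
The differential operator $R_k$ has order at most $k+1$, even if $\lambda$ is given order two, and its coefficients vanish near $\cV$. Thus
\begin{equation}\label{main}
P_n^{k+1}Pw=R_kv+P_n^{k+1}g\quad\text{in }\cO .
\end{equation}

The operator on the left has order $2k+4$, and $w$ satisfies the corresponding $k+2$ Dirichlet conditions. For smooth $u,v$ this is clear: if $k=1$, then (\ref{Pw}) gives $\partial_\nu^2w=\Delta w=0$ on $\partial\cO$. Theorem \ref{t4} in the Attachment shows that every weak solution is smooth up to the boundary.

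\section{Proofs of the main lemmas.}

\textbf{Proof of Lemma \ref{l1}.} \textit{Step 1. Compact terms.} The maps
\[
h\mapsto\zeta h,\quad\cH\to H^1_0(\cO),\qquad\text{and}\qquad h\mapsto\rho h,\quad\cH\to L^2(\cO),
\]
are compact. Indeed, a bounded sequence in $\cH$ consists of harmonic functions, so it has a subsequence converging in $C^1$ on compact subsets of $\cO$. Moreover, $\int_{\rho<\varepsilon}|\rho h|^2dx\le\varepsilon^{2-k}\|h\|^2_\cH$.

By the compactness of the first map, replacing $\tilde q,\tilde q'$ by $q,q'$ in the gradient term of (\ref{Q}) changes it by a compact form. This form defines $K_0$. Next,
\[
nv\overline{v'}-u\overline{u'}=mh\overline{h'}+h\,(n\overline{\tilde q'}-\overline{p'})+(n\tilde q-p)\,\overline{h'}
+n\tilde q\,\overline{\tilde q'}-p\overline{p'} .
\]
The first term gives $T$. The next two give compact forms, because $\int hf=\int(\rho h)(f/\rho)$ and (\ref{hardy}) applies to $f\in H^1_0(\cO)$. The last two give compact forms by Rellich's theorem. This proves part 1.

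\textit{Step 2. The operator $T$.} If $n$ is real and $\sigma a>0$ on $\partial\cO$, then $\sigma a+C\rho^{2-k}>0$ in $\overline\cO$ for large $C$. So the form $\sigma(Th,h)_\cH+C\|\rho h\|^2_{L^2}$ is positive definite, and its second term is compact.

For general $a$, we test $Th$ against the harmonic part of $ah$. Let $h\in C^\infty(\overline\cO)$ be harmonic, and let $\psi\in H^2_0(\cO)$ solve $\Delta^2\psi=\Delta(ah)$. By (b), $h'=ah-\Delta\psi$ is smooth in $\overline\cO$, and it is harmonic. Since $\int h'\Delta\overline\psi=\int h\,\Delta(a\overline\psi)=0$,
\[
\|\Delta\psi\|_{L^2}^2=\int_\cO ah\,\Delta\overline\psi\,dx
=-\int_\cO h\,(2\nabla a\cdot\nabla\overline\psi+\overline\psi\Delta a)\,dx
\le C\|\rho h\|_{L^2}\|\psi\|_{H^2},
\]
where (\ref{hardy}) was applied to $\psi$ and $\nabla\psi$. Hence $\|\Delta\psi\|_{L^2}\le C\|\rho h\|_{L^2}$ and $\|h'\|_\cH\le C\|h\|_\cH$. It follows that
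\[
\int_\cO\rho^k|ah|^2dx=(Th,h')_\cH+\int_\cO mh\,\Delta\overline\psi\,dx
\le C\|h\|_\cH\big(\|Th\|_\cH+\|\rho h\|_{L^2}\big).
\]
Add $\|\rho h\|_{L^2}^2$ to both sides. As $|a|^2+\rho^{2-k}>0$ in $\overline\cO$, we obtain
\[
\|h\|_\cH\le C\big(\|Th\|_\cH+\|\rho h\|_{L^2}\big),
\]
and this extends to all $h\in\cH$ by density. The last term is compact, so $T$ has closed range and a finite dimensional kernel. Since $T^*\overline h=\overline{Th}$, the kernel of $T^*$ has the same dimension. This proves part 2.

\textit{Step 3. The kernel.} The map $\Phi\mapsto(u,v)$ is injective, because a harmonic function in $H^1_0(\cO)$ is zero.

Let $(u,v)$ be an $H^2$-solution. The harmonic function $h\in H^1(\cO)$ with $h=u$ on $\partial\cO$ belongs to $\cH$, as one sees by smoothing its boundary value. So $(u,v)$ corresponds to $\Phi=(h,u-h,v-(1-\zeta)h)\in X$. Green's formula applied to (\ref{nat}) gives $Q_\lambda(\Phi,\Phi')=0$ whenever $h'$ is smooth in $\overline\cO$, and such $\Phi'$ are dense.

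Conversely, let $A(\lambda)\Phi=0$. Testing with $\Phi'=(0,p',0)$ and $\Phi'=(0,0,q')$ gives the two differential equations in (\ref{eqs}). Near $\cV$ we have $v=q\in H^1_0(D)$. Hence $u$ and $v$ are smooth away from $\partial\cO$, and $v=0$ on $\partial\cV$. The function $W=u-v=p-\tilde q$ lies in $H^1_0(\cO)$, and
\[
\Delta W=\lambda(nv-u)=\lambda(mv-W)\in L^2(D),
\]
so $W\in H^2(D)$. Now take $\Phi'=(h',-\zeta h',0)$ with $h'$ smooth in $\overline\cO$, so that $u'=v'=(1-\zeta)h'$. Since $\int_\cO\nabla W\cdot\nabla\overline{h'}\,dx=0$,
\[
0=Q_\lambda(\Phi,\Phi')=\int_D\big(\nabla W\cdot\nabla\overline{v'}+\overline{v'}\Delta W\big)dx
=\int_{\partial\cO}\overline{h'}\,\partial_\nu W\,dS .
\]
Thus $\partial_\nu W=0$, and $(u,v)$ is a weak solution. By Theorem \ref{t4} it is an $H^2$-solution. \qed

\medskip
\noindent\textbf{Proof of Lemma \ref{l2}.} Let $(u,v)$ be a solution with $\lambda$ in an admissible sector and $|\lambda|$ large. It is smooth by Theorem \ref{t4}. Put
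\[
E=\|u\|_{k+1}+\|v\|_{k+1},
\]
where the norms are taken over $\cO$ and $D$, respectively. We will bound the norms of the next order by $CE$. The constants below do not depend on $\lambda$, $u$ or $v$.

Let $\eta,\eta_1\in C_0^\infty(\cO)$, with $\eta_1=1$ near the support of $\eta$. Then $P(\eta u)=[\Delta,\eta]\eta_1u$, so (\ref{agmon}) gives $\|\eta u\|_{s+1}\le C\|\eta_1u\|_s$ for $s\ge1$. The same holds for $v$, since $\eta v\in H^1_0(D)$. By induction, for each fixed $s$ and $\eta$,
\begin{equation}\label{int}
\|\eta u\|_s+\|\eta v\|_s\le CE .
\end{equation}
In particular, $\|g\|_{2k+2}\le CE$. Since $w\in H^{k+2}_0(\cO)$, we can apply (\ref{agmon}) to (\ref{main}):
\[
\|w\|_{2k+4}\le C\big(\|v\|_{k+1}+\|g\|_{2k+2}\big)\le CE .
\]
Now we use (\ref{Pw}), the fact that $a\ne0$ on the support of $\chi$, and, if $k=1$, inequality (\ref{hardy}):
\[
\|\chi v\|_{k+2}\le C\|m\chi v\|_{2k+2}=C\|Pw-g\|_{2k+2}\le CE .
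\]
Finally, $\chi u=\chi v+\lambda w$ and $\|\lambda w\|_{k+2}\le\|w\|_{k+4}\le CE$. Adding (\ref{int}) with $\eta=1-\chi$, we arrive at
\[
|\lambda|^{1/2}E\le\|u\|_{k+2}+\|v\|_{k+2}\le CE .
\]
So $E=0$ when $|\lambda|$ is large enough. \qed

\section{Attachment. Smoothness of weak solutions.}

The proof below uses only Section 3.

\begin{theorem}\label{t4}
If $\lambda\ne0$ and $(u,v)$ is a weak solution, then $u\in C^\infty(\overline\cO)$, $v\in C^\infty(\overline D)$, and $w\in H_0^{k+2}(\cO)$.
\end{theorem}

\noindent\textbf{Proof.} For fixed $\lambda$, the operator $P_n^{k+1}P-\Delta^{k+2}$ has order $2k+2$. So (\ref{main}) shows that, for $s\ge-k$,
\begin{equation}\label{boot}
v\in H^s(D),\ \ w\in H^{s+k+2}(\cO)\quad\Longrightarrow\quad\Delta^{k+2}w\in H^{s-k-1}(\cO).
\end{equation}
The hypothesis holds with $s=-k$. For $k=1$ this follows from $\rho v\in L^2$ and (\ref{hardy}) by duality.

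\textit{Step 1. $w\in H^{k+2}_0(\cO)$.} Only $k=1$ needs a proof. In this case $\Delta^3w\in H^{-3}$, so by (b) there is $w_1\in H^3_0(\cO)$ such that $z=w-w_1\in H^2_0(\cO)$ satisfies $\Delta^3z=0$. Moreover, $\rho^{-1/2}\Delta z\in L^2$. This follows from (\ref{Pw}), the inclusion $\rho^{1/2}v\in L^2$, and (\ref{hardy}) applied to $w$ and $\Delta w_1$.

Given $f\in C_0^\infty(\cO)$, let $\psi\in C^\infty(\overline\cO)\cap H^3_0(\cO)$ solve $\Delta^3\psi=f$. Put $\theta_\varepsilon=\theta(\rho/\varepsilon)$, where $\theta$ is smooth, equals one near zero, and vanishes on $[1,\infty)$. Then $(1-\theta_\varepsilon)\psi\in C_0^\infty(\cO)$, and $\Delta^2(\theta_\varepsilon\psi)=O(\varepsilon^{-1})$ because $\psi$ vanishes to third order at $\partial\cO$. Therefore
\[
\int_\cO zf\,dx=\int_\cO\Delta z\,\Delta^2\psi\,dx=\int_\cO\Delta z\,\Delta^2(\theta_\varepsilon\psi)\,dx,
\]
and by the Cauchy--Schwarz inequality the absolute value of the last integral is at most
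\[
\frac C\varepsilon\int_{\rho<\varepsilon}|\Delta z|\,dx\le C\Big(\int_{\rho<\varepsilon}\rho^{-1}|\Delta z|^2dx\Big)^{1/2}\to0,\qquad\varepsilon\to0 .
\]
Hence $z=0$ and $w=w_1$.

\textit{Step 2. Induction on $s$.} Suppose that the hypothesis of (\ref{boot}) holds for some $s\ge-k$. By Step 1 and (b), $w\in H^{s+k+3}$. Then $m\chi v=Pw-g\in H^{s+k+1}$, and this function belongs to $H^1_0(\cO)$ if $k=1$. Dividing by $m=\rho^ka$, with the help of (\ref{hardy}) if $k=1$, we get $\chi v\in H^{s+1}$. Since $v$ is smooth away from $\partial\cO$, the hypothesis of (\ref{boot}) holds for $s+1$. So $v$ and $w$ are smooth up to the boundary, and so is $u$, which equals $v+\lambda w$ near $\partial\cO$. \qed

\end{document}
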